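\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{{\rm Aut}}
\def\SO{{\rm SO}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Almost equal neighbourhoods]{The valency of vertex-primitive digraphs with almost equal neighbourhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05E18; Secondary 20B15, 20B25}
\keywords{vertex-primitive digraphs, isoperimetry, synchronising groups}

\begin{abstract}
Let $\kappa$ be the least number of neighbours of a vertex that are not neighbours of a second vertex in a vertex-primitive digraph. Spiga and Verret showed that, unless the neighbourhoods form a symmetric design, some auxiliary graph has valency at most $\kappa^2+\kappa$. We bound the digraph itself. Unless it has prime order and a cyclic or dihedral automorphism group, it or its complement has valency less than $21\kappa^2$. For all large $\kappa$ we obtain the optimal bound $\kappa^2$, which fails for $\kappa=2$.
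\end{abstract}

\maketitle

\section{Introduction}
Digraphs are finite and may have loops; our terminology is collected in Section~\ref{sec:prelim}. Let $\Gamma$ be a vertex-primitive digraph on $\Omega$, of order $n$ and valency $d$. Following Spiga and Verret~\cite{SV}, let $\Gamma_i$ be the graph in which two vertices are adjacent when they have exactly $d-i$ common neighbours in $\Gamma$, and let $\kappa$ be the least positive $i$ with $\Gamma_i\neq\emptyset$. We assume that $2\leq d\leq n-2$, since otherwise $\Gamma$ or its complement is empty, a set of loops or a directed cycle. Complementation does not change $\kappa$, so we put
$$\bar d:=\min\{d,n-d\}.$$

The main theorem of~\cite{SV} says that either the neighbourhoods form a symmetric design, or one of $\Gamma_\kappa,\ldots,\Gamma_{d-1}$ has nonzero valency at most $\kappa^2+\kappa$. It does not say which one, and in the second case it gives no bound on $d$. For $\kappa=1$, it is deduced in~\cite{SV} that $\Gamma$ is a circulant of prime order whose connection set is an arithmetic progression. We extend this conclusion to every $\kappa$.

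\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa_0$ with the following property. If $\Gamma$ is a vertex-primitive digraph of order $n$ and valency $d$ with $2\leq d\leq n-2$, then either
\begin{enumerate}
\item $n$ is prime, $\Aut(\Gamma)$ is cyclic or dihedral, and $\Gamma$ is a circulant whose connection set is a union of $\kappa$ arithmetic progressions with the same difference, or\label{main1}
\item $\bar d<21\kappa^2$, and moreover $\bar d\leq\kappa^2$ if $\kappa\geq\kappa_0$.\label{main2}
\end{enumerate}
\end{theorem}

For every $\kappa\geq2$, there are infinitely many examples of composite order with $\bar d=\kappa^2$, while $\bar d$ is unbounded in case~\eqref{main1}. The condition $\kappa\geq\kappa_0$ cannot be removed: there is an example of order $21$ with $\kappa=2$ and $\bar d=5$. These examples are in Section~\ref{sec:examples}. Our $\kappa_0$ is ineffective, and we do not determine the optimal bound for $2\leq\kappa<\kappa_0$.

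We also sharpen the theorem of~\cite{SV} in its own terms. The graph of small valency can always be taken to be $\Gamma_\kappa$, and its valency is linear in $\kappa$ unless $\bar d$ is close to $\kappa$.

\begin{theorem}\label{thm:aux}
Let $\Gamma$ be as in Theorem~\ref{thm:main} and let $d_\kappa$ be the valency of $\Gamma_\kappa$. Then $\kappa<\bar d$ and $d_\kappa\leq\kappa^2+\kappa$. More precisely, $d_\kappa\leq\bar d(\bar d-1)/(\bar d-\kappa)$, and $d_\kappa\leq4\kappa-2$ if $\bar d\geq2\kappa$.
\end{theorem}

The optimal bound in Theorem~\ref{thm:main} comes from a finer statement. A primitive group of degree $n$ has \emph{dihedral type} if $n$ is prime and its point stabilisers have order at most $2$. It has \emph{planar type} if it is affine and either $n$ is the square of a prime, or $n$ is prime and its point stabilisers have order $3$, $4$ or $6$.

\begin{theorem}\label{thm:large}
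Let $\Gamma$ be as in Theorem~\ref{thm:main} and let $G=\Aut(\Gamma)$.
\begin{enumerate}
\item If $G$ has planar type, then $\bar d\leq\kappa^2$.\label{large1}
\item If $G$ has neither planar nor dihedral type, then $\bar d\leq C\kappa^{3/2}$ for an absolute constant $C$.\label{large2}
\item If $G$ is not affine and $\varepsilon>0$, then $\bar d\leq C_\varepsilon\kappa^{1+\varepsilon}$, where $C_\varepsilon$ depends only on $\varepsilon$.\label{large3}
\end{enumerate}
\end{theorem}

We treat these as isoperimetric problems. DeVos and Mohar~\cite[Theorem~1.9]{DM} proved that, in a vertex-transitive graph of diameter at least $31(k+1)^2$ which is not ring-like, a connected set of at most half the vertices with $k$ outside neighbours has depth at most $k$ and size at most $2k^3+k^2$. Our Lemma~\ref{lem:growth} is an analogue of their depth bound and, like it, uses the uncrossing method of Mader~\cite{Mader} and Watkins~\cite{Watkins}. An integrality property makes our estimate independent of the valency, and an eigenvalue argument replaces the hypothesis on the diameter. This gives the bound $21\kappa^2$.

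Parts \eqref{large2} and \eqref{large3} of Theorem~\ref{thm:large} rest on the structure theorem of Tessera and Tointon~\cite{TT}, which builds on~\cite{BGT} and is the only source of ineffectiveness; see~\cite{TT2} for general isoperimetric inequalities derived from it. The classification of the finite simple groups is not used. We give an application to synchronising groups in Section~\ref{sec:sync}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digraphs}
A \emph{digraph} on $\Omega$ is a subset $\Gamma$ of $\Omega\times\Omega$, and a \emph{graph} is a symmetric digraph. We write $\Gamma(x)=\{y:(x,y)\in\Gamma\}$ for the \emph{neighbourhood} of $x$ and $\Gamma^{-1}(y)=\{x:(x,y)\in\Gamma\}$. The \emph{complement} of $\Gamma$ is $(\Omega\times\Omega)\setminus\Gamma$. We call $\Gamma$ \emph{vertex-primitive} if $\Aut(\Gamma)$ is primitive on $\Omega$. In that case all the sets $\Gamma(x)$ and $\Gamma^{-1}(y)$ have the same size, the \emph{valency} of $\Gamma$.

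A nonempty vertex-primitive graph without loops is connected. Moreover, every vertex cut in it has size at least the valency. Indeed, the atoms of a connected non-complete vertex-transitive graph are blocks of imprimitivity~\cite{Mader,Watkins}, so here they are single vertices.

\subsection{Groups}
Let $G$ be primitive on $\Omega$. Every nontrivial normal subgroup of $G$ is transitive. If one of them is abelian, then $G$ is \emph{affine}: we may identify $\Omega$ with $\FF_p^e$ so that $G$ is the semidirect product of the translations and the irreducible linear group $G_0$. A $G$-invariant digraph $\Gamma$ then satisfies $\Gamma(x)=S+x$, where the \emph{connection set} $S=\Gamma(0)$ is $G_0$-invariant. A \emph{circulant} is a digraph of this form on a cyclic group.

We need the following form of~\cite[Corollary~2.4]{TT}.

\begin{theorem}[Tessera and Tointon]\label{thm:TT}
For every $D>0$ there are $R_0$ and $J$ with the following property. Let $G$ be a vertex-transitive group of automorphisms of a finite connected graph in which, for some $R\geq R_0$, balls of radius $R$ have at most $R^D$ vertices. Then $G$ has a normal subgroup $K$ such that the $K$-orbits have diameter at most $R^{1/2}$, the group $G/K$ has a nilpotent normal subgroup of index at most $J$, and the stabiliser in $G/K$ of a $K$-orbit has order at most $J$.
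\end{theorem}

\subsection{Invariant metrics}
Until the end of Section~\ref{sec:main}, $\Gamma$ is as in Theorem~\ref{thm:main} and $G=\Aut(\Gamma)$. Passing to the complement if necessary, we assume that
$$2\leq d=\bar d\leq n/2.$$
Put $\delta(x,y):=|\Gamma(x)\setminus\Gamma(y)|$, so that $(x,y)\in\Gamma_i$ if and only if $\delta(x,y)=i$. More generally, for $A\subseteq\Omega$, put
$$\delta_A(x,y):=\frac{n}{|G|}\,\bigl|\{g\in G:x\in A^g,\ y\notin A^g\}\bigr|.$$

\begin{lemma}\label{lem:metric}
Let $A,A'\subseteq\Omega$ and let $x,y,w\in\Omega$.
\begin{enumerate}
\item If $\emptyset\neq A\neq\Omega$, then $\delta_A$ is a $G$-invariant metric, and $\delta_{A^g}=\delta_A$ for $g\in G$.
\item $\delta_A\leq|A|$ and $\sum_{y}\delta_A(x,y)=|A|(n-|A|)$.
\item $\delta_{A\cup A'}+\delta_{A\cap A'}\leq\delta_A+\delta_{A'}$.\label{submod}
\item If $A$ is $G_w$-invariant, then $\delta_A$ takes integer values. If $A=\Lambda^{-1}(w)$ for a $G$-invariant digraph $\Lambda$, then $\delta_A(x,y)=|\Lambda(x)\setminus\Lambda(y)|$.\label{integer}
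\end{enumerate}
\end{lemma}
\begin{proof}
Each point lies in $A^g$ for exactly $|A||G|/n$ elements $g$. This gives (2) and the symmetry of $\delta_A$. The triangle inequality and (3) hold for the contribution of each $g$ separately, and the invariance statements are clear. If $\emptyset\neq A\neq\Omega$, then $\delta_A(x,y)=0$ defines a $G$-invariant equivalence relation. By (2) it is not universal, so it is equality.

If $A$ is $G_w$-invariant, then the set counted in $\delta_A(x,y)$ is a union of cosets $G_wg$, each of size $|G|/n$. If $A=\Lambda^{-1}(w)$, then the coset $G_wg$ occurs if and only if $w^g\in\Lambda(x)\setminus\Lambda(y)$.
\end{proof}

In particular, $\delta=\delta_A$ for $A=\Gamma^{-1}(w)$. Fix $(u,v)\in\Gamma_\kappa$ and let $\Delta$ be the connected graph whose edges are the images of $\{u,v\}$ under $G$. Let $B_r(x)$ be the ball of radius $r$ about $x$ in $\Delta$, and let $B_r=B_r(v)$. Put
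$$\partial(A):=\delta_A(u,v),\qquad \nu_A(t):=|\{x:\delta_A(v,x)\leq t\}|.$$
By the triangle inequality,
\begin{equation}\label{eq:lip}
\delta_A(v,x)\leq r\,\partial(A)\quad\text{for every }x\in B_r.
\end{equation}
For $A=\Gamma^{-1}(v)$ we have $\partial(A)=\kappa$, and we write $\nu$ for $\nu_A$. Lemma~\ref{lem:metric}(2) gives
\begin{equation}\label{eq:count}
d^2=\sum_{x\in\Omega}\bigl(d-\delta(v,x)\bigr)=\sum_{t=0}^{d-1}\nu(t)=\int_0^d\nu(t)\,dt.
\end{equation}
The next lemma is the averaging argument of Coulhon and Saloff-Coste~\cite{CS}.

\begin{lemma}\label{lem:ball}
If $|B_r|\geq2d$, then $d\leq2\kappa r$.
\end{lemma}
\begin{proof}
We may assume that $d>\kappa r$. By \eqref{eq:lip} and \eqref{eq:count}, $d^2\geq2d(d-\kappa r)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:aux}}
By \eqref{eq:count}, we have $\sum_{x\neq v}(d-\delta(v,x))=d(d-1)>0$, and all terms are nonnegative. Hence $\kappa<d$ and
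$$d_\kappa\leq\frac{d(d-1)}{d-\kappa}=d+\kappa-1+\frac{\kappa(\kappa-1)}{d-\kappa}.$$
The right-hand side is convex in $d$. It equals $\kappa^2+\kappa$ at $d=\kappa+1$ and $4\kappa-2$ at $d=2\kappa$, and $4\kappa-2\leq\kappa^2+\kappa$. It thus remains to rule out the possibility that $d\geq2\kappa$ and $d_\kappa\geq4\kappa-1$.

Suppose that this occurs. In $\Gamma_\kappa$, every sphere about $v$ of positive radius less than the diameter is a vertex cut. So a ball of radius $j$ in $\Gamma_\kappa$ has at least $\min\{n,1+jd_\kappa\}$ vertices. Let $t$ be an integer with $2\kappa\leq t<d$ and let $j=\lfloor t/\kappa\rfloor$. Then
$$1+jd_\kappa\geq1+j(4\kappa-1)\geq2(j+1)\kappa\geq2t+2$$
and $n\geq2d\geq2t+2$, so $\nu(t)\geq2t+2$. Also $\nu(t)=1$ for $0\leq t<\kappa$, and $\nu(t)\geq4\kappa$ for $t\geq\kappa$. Now \eqref{eq:count} gives
$$d^2\geq\kappa+4\kappa^2+\sum_{t=2\kappa}^{d-1}(2t+2)=d^2+d-\kappa,$$
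a contradiction.\hfill\qed

\section{Proof of Theorem~\ref{thm:large}}
When $G$ is affine, we take $v=0$ and $S=\Gamma(0)$, and we write $S'=\Omega\setminus S$. Then $|S\setminus(S+b)|=|S'\setminus(S'+b)|=\kappa$ for every $b\in u^{G_0}$, and $\Delta$ has connection set $\pm u^{G_0}$.

\subsection{Groups of planar type}
We use the projection argument of Loomis and Whitney~\cite{LW}. Suppose for a contradiction that $S$ and $S'$ both have more than $\kappa^2$ elements.

First let $n=p^2$. As $G_0$ is irreducible, there is $g\in G_0$ with $b:=u^g\notin\langle u\rangle$. A coset of $\langle u\rangle$ that meets both $S$ and $S'$ contains a point of $S\setminus(S+u)$. So there are at most $\kappa$ such cosets, and the same holds for $\langle b\rangle$. If $S$ contained no coset of $\langle u\rangle$, then, applying $g$, it would contain no coset of $\langle b\rangle$. Each point of $S$ would be the intersection of one of the above cosets of $\langle u\rangle$ with one of those of $\langle b\rangle$, giving $|S|\leq\kappa^2$. Thus $S$ contains a coset of $\langle u\rangle$. Similarly, $S'$ contains a coset of $\langle b\rangle$. These two cosets meet, a contradiction.

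Now let $n=p$. After rescaling, $u=1$. The group $G_0\leq\FF_p^*$ contains an element $\omega$ of order $3$ or $4$. Let $\zeta$ be a complex root of unity of the same order and let $\pi\colon\ZZ[\zeta]\to\FF_p$ be the ring homomorphism with $\pi(\zeta)=\omega$. Joining the points of $\ZZ[\zeta]$ at distance $1$ gives a plane graph, the triangular or the square grid.

The set $S$ is partitioned into $\kappa$ maximal arithmetic progressions of difference $1$, and also into $\kappa$ of difference $\omega$. As $|S|>\kappa^2$, two distinct points $s$ and $s'$ of $S$ lie in a common part of each partition. Walk from $s$ to $s'$ along the first progression and return along the second. This closed walk lifts to a walk in the grid, with all its vertices in $\pi^{-1}(S)$, whose displacement is $z=x+y\zeta$ with $x,y\in\ZZ$, $x\neq0$ and $\pi(z)=0$. Repeating it, we obtain a two-way infinite walk in $\pi^{-1}(S)$ with period $z\neq0$.

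In the same way, $\pi^{-1}(S')$ contains a two-way infinite walk with some period $z'\neq0$. Multiplication by $\zeta$ preserves the grid and $\pi^{-1}(S)$, so we may assume that $z$ and $z'$ are not parallel. Two periodic curves in the plane with non-parallel periods intersect. As the grid is a plane graph, the two walks share a vertex. This contradiction proves part~\eqref{large1}.

\subsection{Reduction to affine groups}
Part~\eqref{large3} follows from the next lemma.

\begin{lemma}\label{lem:reduce}
For every $\varepsilon>0$ there is $C_\varepsilon\geq1$ such that, if $d>C_\varepsilon\kappa^{1+\varepsilon}$, then $G$ is affine and $|G_0|\leq C_\varepsilon$.
\end{lemma}
\begin{proof}
Let $R$ be the largest integer less than $d/(2\kappa)$. By Lemma~\ref{lem:ball}, $|B_R|<2d\leq n$, so $\Delta$ has diameter greater than $R$. Since $d>\kappa^{1+\varepsilon}$, we have $2R+2\geq d/\kappa>d^{\varepsilon/(1+\varepsilon)}$. Let $D=2+1/\varepsilon$, and let $R_0$ and $J$ be given by Theorem~\ref{thm:TT}. Choose $C_\varepsilon\geq J$ so large that $d>C_\varepsilon$ forces $R\geq R_0$ and $2d\leq R^D$.

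The subgroup $K$ given by Theorem~\ref{thm:TT} is intransitive, hence trivial. So $|G_v|\leq J$, and $G$ has a nilpotent normal subgroup of index at most $J$. This subgroup is nontrivial because $|G|\geq n>J$. Its centre is a nontrivial abelian normal subgroup of $G$.
\end{proof}

\subsection{The remaining affine groups}
We prove part~\eqref{large2}. By Lemma~\ref{lem:reduce}, we may assume that $\Omega=\FF_p^e$, that $G$ is affine and that $k:=|G_0|\leq C_{1/2}$. Since $G$ does not have planar type, $e\neq2$.

Suppose that $e\geq3$. The orbit $u^{G_0}$ contains a basis, so $e\leq k$. Let $\ell=\lceil(2d)^{1/e}\rceil$ and note that $\ell\leq p$. The linear combinations of this basis with coefficients in $\{0,\ldots,\ell-1\}$ give at least $2d$ elements of $B_{e(\ell-1)}$. By Lemma~\ref{lem:ball}, $d\leq2\kappa k(2d)^{1/3}$, that is, $d\leq4(k\kappa)^{3/2}$.

Suppose that $e=1$ and rescale so that $u=1$. Now $k\notin\{1,2,3,4,6\}$, so $h:=\varphi(k)\geq4$, where $\varphi$ is Euler's function. As $h$ is bounded, we may assume that $d>h^h$. Let $\omega$ generate $G_0$, let $\ell=\lfloor d^{1/h}/h\rfloor+1$, and let
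$$Q:=\{a_0+a_1\omega+\cdots+a_{h-1}\omega^{h-1}:0\leq a_i<\ell\}.$$
Let $\zeta$ be a complex root of unity of order $k$. A nonzero element $\sum_{i<h}b_i\zeta^i$ of $\ZZ[\zeta]$ with all $|b_i|<\ell$ has nonzero norm, of absolute value at most $(h(\ell-1))^h\leq d<p$. Hence it is not in the kernel of the homomorphism $\ZZ[\zeta]\to\FF_p$ taking $\zeta$ to $\omega$. Thus $|Q|=\ell^h>d/h^h>1$, and so $|Q|-1\geq d/(2h^h)$.

By the Cauchy--Davenport theorem, the sum of $4h^h$ copies of $Q$ has at least $2d$ elements. It lies in $B_r$ for $r=4h^h\cdot h(\ell-1)\leq4h^hd^{1/4}$. Lemma~\ref{lem:ball} gives $d\leq(8h^h\kappa)^{4/3}$, which completes the proof.\hfill\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
The proof is organised around the quantity
$$c:=\min\{\partial(A):A\subseteq\Omega,\ n/3\leq|A|\leq2n/3\},$$
which is positive but need not be an integer. We show that balls in $\Delta$ grow quadratically up to radius about $c$, and then that $c$ is large.

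\subsection{Growth of balls}
\begin{lemma}\label{lem:growth}
If $|B_r|\leq2n/3$, then $\partial(B_r)\geq\min\{r+1,c\}$.
\end{lemma}
\begin{proof}
For $0\leq j\leq r$ and $x\in\Omega$, let $\mathcal F_j(x)$ be the family of sets $A$ with $B_j(x)\subseteq A$ and $|A|\leq2n/3$. Let $\psi(j)$ be the minimum of $\partial$ on $\mathcal F_j(x)$. It does not depend on $x$, and $0<\psi(0)\leq\cdots\leq\psi(r)\leq\partial(B_r)$. We may assume that $\psi(r)<c$.

Every minimiser in $\mathcal F_j(x)$ then has fewer than $n/3$ elements. So the union and the intersection of two minimisers lie in $\mathcal F_j(x)$, and by Lemma~\ref{lem:metric}\eqref{submod} both are minimisers. Hence there is a minimiser $M_j(x)$ containing all the others. It is $G_x$-invariant, so $\psi(j)$ is an integer by Lemma~\ref{lem:metric}\eqref{integer}.

Suppose that $\psi(j-1)=\psi(j)$ for some $j$ with $1\leq j\leq r$, and let $y\in B_1(x)$. As $B_{j-1}(y)\subseteq B_j(x)$, the set $M_j(x)$ is a minimiser in $\mathcal F_{j-1}(y)$, so $M_j(x)\subseteq M_{j-1}(y)$. But then $M_{j-1}(y)$ is a minimiser in $\mathcal F_j(x)$, so $M_j(x)=M_{j-1}(y)$. It follows that $M_{j-1}(x)=M_{j-1}(y)$ whenever $x$ and $y$ are adjacent in $\Delta$. As $\Delta$ is connected, $M_{j-1}(x)$ does not depend on $x$. It therefore contains every vertex, which is absurd.

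Thus $\psi(0),\ldots,\psi(r)$ are distinct positive integers, and $\psi(r)\geq r+1$.
\end{proof}

\begin{corollary}\label{cor:growth}
If $\emptyset\neq A\subsetneq\Omega$, $t\geq0$ and $0\leq\gamma\leq c$, then
$$\nu_A(t)\geq\min\left\{\frac{2n}{3},\ \frac{2\gamma t}{\partial(A)}-\gamma^2\right\}.$$
\end{corollary}
\begin{proof}
Let $r=\lfloor t/\partial(A)\rfloor$. By \eqref{eq:lip}, $\nu_A(t)\geq|B_r|$, so we may assume that $|B_r|\leq2n/3$. By Lemma~\ref{lem:metric}\eqref{integer},
$$\partial(B_j)=|B_j(u)\setminus B_j(v)|=|B_j(v)\setminus B_j(u)|.$$
This is an integer, so for $j\leq r$ it is at least $\min\{j+1,q\}$, where $q=\lceil c\rceil$. The sets $B_{j-1}(u)\setminus B_{j-1}(v)$ and $B_j(v)\setminus B_j(u)$ consist of vertices at distance $j$ from $v$, the first being empty when $j=0$. They are disjoint, since their elements are at distance $j-1$ and $j+1$ from $u$, respectively. Therefore
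$$|B_r|\geq\sum_{j=0}^r\bigl(\min\{j,q\}+\min\{j+1,q\}\bigr)=2\int_0^{r+1}\min\{s,q\}\,ds\geq2\gamma(r+1)-\gamma^2,$$
and $r+1>t/\partial(A)$.
\end{proof}

\subsection{A lower bound on $c$}
Let $m$ be the least dimension of a nonzero $G$-submodule of $\RR^\Omega$ orthogonal to the constant functions.

\begin{lemma}\label{lem:smallm}
If $m\leq4$, then $G$ has dihedral or planar type, or $n\leq60$.
\end{lemma}
\begin{proof}
Let $W$ be such a submodule of dimension $m$. A transitive group fixes no nonzero vector of $W$, so $G$ acts faithfully on $W$. Let $N$ be a minimal normal subgroup of $G$.

If $N$ is nonabelian, then it is perfect with trivial centre, so it embeds in $\SO(4)/\{\pm1\}\cong\SO(3)\times\SO(3)$. The only nontrivial finite perfect subgroup of $\SO(3)$ is $A_5$, and $A_5\times A_5$ has no faithful representation of degree less than $6$. Hence $N\cong A_5$ and $n\leq60$.

Otherwise $\Omega=N=\FF_p^e$, and $W\otimes\mathbb C$ is spanned by a set of at most four nontrivial characters of $N$. This set generates the dual of $N$, and is invariant under inversion and under $G_0$. If $p=2$, then $n\leq16$. If $p$ is odd, then $e\leq2$. Finally, if $e=1$, then $G_0$ acts semiregularly on this set, so $|G_0|\leq4$.
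\end{proof}

The next proof starts with the familiar use of eigenvalue multiplicities, as in~\cite{Gowers}.

\begin{lemma}\label{lem:bisect}
If $m\geq5$, then $n<42c^2$.
\end{lemma}
\begin{proof}
Choose $A$ with $n/3\leq|A|\leq2n/3$ and $\partial(A)=c$. Let $\mu=|A|(n-|A|)/n$, and let $\xi_g$ be the characteristic function of $A^g$ minus the constant $|A|/n$. The matrix $P$ with entries
$$P_{xy}:=\frac{n}{|G|}\sum_{g\in G}\xi_g(x)\xi_g(y)=\mu-\delta_A(x,y)$$
is positive semidefinite, has trace $n\mu$, commutes with $G$ and annihilates the constants. Each nonzero eigenvalue has multiplicity at least $m$, and so is at most $n\mu/5$. Hence
\begin{equation}\label{eq:var}
n\sum_{x\in\Omega}\bigl(\mu-\delta_A(v,x)\bigr)^2=\operatorname{tr}(P^2)\leq n^2\mu^2/5.
\end{equation}
Let $X=\delta_A(v,x)/n$, where $x$ is a uniformly random vertex. Its mean is $\beta:=\mu/n$, which lies in $[2/9,1/4]$. By \eqref{eq:var}, its variance is at most $\beta^2/5$.

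Suppose that $c^2\leq n/42$. Corollary~\ref{cor:growth} with $\gamma=c$ gives
$$\Pr(X\leq s+1/84)\geq2s\qquad\text{for }0\leq s\leq1/3.$$
Let $b=\beta+1/12\leq1/3$ and let $\tau=b+1/84=\beta+2/21$. Then
$$\frac{\beta^2}{5}+\frac4{441}\geq\mathbb E\bigl[(\tau-X)^2\bigr]\geq\int_0^\tau2(\tau-t)\Pr(X\leq t)\,dt\geq\int_0^b4(b-s)s\,ds=\frac{2b^3}3.$$
However, $\frac23(\beta+\frac1{12})^3-\frac15\beta^2$ is increasing in $\beta$, because $(\beta+\frac1{12})^2\geq\beta/3$. Its value at $\beta=2/9$ is
$$\frac{1331}{69984}-\frac{4}{405}>0.0091>\frac4{441},$$
a contradiction.
\end{proof}

\subsection{Conclusion of the proof}
If $G$ has dihedral type, then it is cyclic or dihedral and $\Gamma$ is a circulant of prime order. Taking $v=0$, its connection set $S$ is the union of $|S\setminus(S+u)|=\kappa$ maximal progressions of difference $u$. This is case~\eqref{main1}.

Assume that $G$ does not have dihedral type. Theorem~\ref{thm:large} gives $d\leq\kappa^2$ whenever $\kappa\geq\kappa_0:=C^2$, so it remains to prove that $d<21\kappa^2$. If $\kappa=1$, then $\Gamma_1$ has valency at most $2$ by Theorem~\ref{thm:aux}. It is then a vertex-primitive cycle, and $G$ has dihedral type. So $\kappa\geq2$, and the bound is trivial for $n\leq60$. By Theorem~\ref{thm:large}\eqref{large1} and Lemmas~\ref{lem:smallm} and~\ref{lem:bisect}, we may assume that $n<42c^2$.

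If $d\geq n/3$, then $c\leq\partial(\Gamma^{-1}(v))=\kappa$, so $d\leq n/2<21\kappa^2$. If $d<n/3$ and $c\leq6\kappa/5$, then $d<14c^2<21\kappa^2$.

Finally, suppose that $d<n/3$, $c>6\kappa/5$ and $d\geq21\kappa^2$. Put $t_0=3\kappa^2/5$. Corollary~\ref{cor:growth} with $\gamma=6\kappa/5$ gives $\nu(t)\geq\min\{2d,\frac{12}5(t-t_0)\}$. Since $t_0+5d/6\leq d$, it follows from \eqref{eq:count} that
$$d^2\geq\int_{t_0}^d\min\left\{2d,\tfrac{12}5(t-t_0)\right\}dt=\frac76d^2-\frac65\kappa^2d>d^2.$$
This contradiction proves the theorem.\hfill\qed

\begin{remark}
In case~\eqref{main2}, we have $d\leq3\kappa^2$ whenever $n\geq20000\kappa^2$. Indeed, unless $G$ has planar type, Lemmas~\ref{lem:smallm} and~\ref{lem:bisect} give $c>21\kappa>d/\kappa$. Taking $\gamma=t/\kappa$ in Corollary~\ref{cor:growth} yields $\nu(t)\geq t^2/\kappa^2$ for $0\leq t\leq d$, and \eqref{eq:count} gives the claim. Consequently, only finitely many digraphs outside case~\eqref{main1} have $\bar d>3\kappa^2$.
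\end{remark}

\section{An application to synchronising groups}\label{sec:sync}
A permutation group $G$ on $\Omega$ \emph{synchronises} a map $f\colon\Omega\to\Omega$ if some element of the semigroup $\langle G,f\rangle$ is constant. The \emph{rank} of $f$ is $|f(\Omega)|$. A primitive group of degree $n$ synchronises every map of rank $n-s$ with $1\leq s\leq4$; see~\cite{ABCRS} and the references there. Our results restrict the possible failures for every $s$.

\begin{corollary}
Let $G$ be a primitive group of degree $n$ which does not synchronise a map $f$ of rank $n-s$, where $s\geq1$. Then $G_v$ has an orbit of length at most $4s-6$ on $\Omega\setminus\{v\}$. Moreover, the least rank $r$ of an element of $\langle G,f\rangle$ satisfies $\min\{r,n/r\}\leq21(s-1)^2$.
\end{corollary}
\begin{proof}
By~\cite[Theorem~2.1]{ABCRS}, $\langle G,f\rangle$ consists of endomorphisms of a nonempty loopless graph $\Gamma$ whose clique number and chromatic number equal $r$. By~\cite[Corollary~2.3]{Neumann}, $n$ is not prime. Choose $x\neq y$ with $f(x)=f(y)$. These vertices are not adjacent and $\Gamma$ is connected, so $2\leq d\leq n-2$. The set $\Gamma(x)\cup\Gamma(y)\cup\{x,y\}$ has at least $d+\kappa+2$ elements, and $f$ maps it into $\Gamma(f(x))\cup\{f(x)\}$. Hence $\kappa\leq s-1$.

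If $\bar d\geq2\kappa$, then $\Gamma_\kappa$ has valency at most $4\kappa-2$ by Theorem~\ref{thm:aux}. Otherwise, $\Gamma$ or its complement with the loops removed has nonzero valency less than $2\kappa$. This gives the first claim. The second follows from Theorem~\ref{thm:main}, because a largest clique shows that $r\leq d+1$ and a largest colour class shows that $n/r\leq n-d$.
\end{proof}

\section{Examples and the case of small $\kappa$}\label{sec:examples}
Let $\ell\geq2$, let $p>2\ell$ be prime and let $I=\{1-\ell,3-\ell,\ldots,\ell-1\}\subseteq\FF_p$. The digraph on $\FF_p^e$ with connection set $I^e$ is vertex-primitive, since it admits the irreducible group of signed permutation matrices. For $b\neq0$ we have $|I\cap(I+b)|\leq\ell-1$, with equality when $b=2$. Thus $\bar d=\ell^e$ and $\kappa=\ell^{e-1}$. Taking $e=2$ shows that the bound $\kappa^2$ is attained for every $\kappa\geq2$. Taking $e=3$ shows that the exponent in Theorem~\ref{thm:large}\eqref{large2} is best possible.

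Next, let $L>\kappa$ and let $p>4\kappa L$ be prime. Let $S\subseteq\FF_p$ be the union of the intervals $\{2jL,\ldots,2jL+L-1\}$ for $0\leq j<\kappa$. Then $|S\setminus(S+a)|$ equals $\kappa a$ for $1\leq a\leq L$, and is at least $L$ for $L\leq a\leq p/2$. The circulant with connection set $S$ therefore has parameter $\kappa$, while $\bar d=\kappa L$ is arbitrarily large. So case~\eqref{main1} of Theorem~\ref{thm:main} is needed for every $\kappa$.

The bound $\kappa^2+\kappa$ in Theorem~\ref{thm:aux} is attained for every $\kappa\geq2$ by the Kneser graph on the $\kappa$-subsets of a $(2\kappa+1)$-set, which has valency $\kappa+1$ and no $4$-cycles.

Finally, let $\Gamma$ be the line graph of the Heawood graph, with a loop added at each vertex. It has order $21$ and valency $5$, and ${\rm PGL}(2,7)$ acts primitively on its vertices. The neighbourhoods of two distinct vertices share three elements if the vertices are adjacent, and at most one otherwise. Hence $\kappa=2$ and $\bar d=5>\kappa^2$, so we must take $\kappa_0\geq3$ in Theorem~\ref{thm:main}. We do not know whether $\kappa_0=3$ suffices.

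\end{document}
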